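\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathtt C}}
\newcommand{\Y}{{\mathtt Y}}
\newcommand{\Cat}{{\mathtt{Cat}}}
\newcommand{\Ar}{\mathbb{A}}
\newcommand{\oA}{\overline{\mathbb{A}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dec}{\mathrm{dec}}
\renewcommand{\phi}{\varphi}

\title[Kernels, chains, and supercoherence]
{Kernels, chains, and supercoherence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18C15, 18N50}
\keywords{kernels, lax algebra, d\'ecalage, supercoherence.}

\begin{document}

\begin{abstract}
Markl and Trnka characterized pointed categories with kernels as
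normalized lax algebras for the arrow $2$-monad, and also as those whose
nerve is the d\'ecalage of an almost strict supercoherent structure. We
give a short, self-contained proof. One lemma recovers kernels from
either structure. One formula defines all the simplicial operators,
which are coherent because kernels are monomorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f\colon a\to b$ be a morphism of a category with a zero object $0$.
A {\em kernel\/} of $f$ is a morphism into $a$ that is annihilated by
$f$, and through which every morphism annihilated by $f$ factors
uniquely. Two facts are immediate. Kernels are monomorphisms, and the
morphisms $c\to a$ annihilated by $f$ correspond to the commutative
squares from $c\to 0$ to $f$.

We show that little else is needed for the main result of Markl and
Trnka \cite[Theorems~8 and~26]{MT}. It asserts the equivalence of three
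conditions on a pointed category~$\C$:
\begin{itemize}
\item[--] every morphism of $\C$ has a kernel,
\item[--] $\C$ admits a normalized lax algebra structure for the arrow
$2$-monad $\oA$, and
\item[--] the nerve $\NN_\bullet(\C)$ is isomorphic to the d\'ecalage of
an almost strict supercoherent structure.
\end{itemize}
These equivalences are Theorems~\ref{thm:lax} and~\ref{thm:simp} below.
Their proofs use no result from the literature.

\vskip .5em
\noindent{\bf Motivations and sources.}
The only earlier proof known to us is the original one; the
sequels~\cite{MT2,MT3} quote the result. Its longest part is the
construction of the supercoherent structure in
\cite[Sections~4 and~5]{MT}. There kernels are turned into a lax algebra,
whose bar construction is a supercoherent structure made of cubes. The
nerve is then mapped into the cubes by the spindle embedding, and two
auxiliary operators account for the bottom face and degeneracy.

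We replace this construction by a formula. A monotone map
$\sigma\colon[m]\to[n]$ acts on a chain $a_0\to\cdots\to a_n=0$ by
\[
(\sigma^*a)_i=\ker\big(a_{\sigma(i)}\longrightarrow a_{\sigma(m)}\big).
\]
Any composite of such operators yields subobjects of terms of the
original chain, and the structure transformations respect the
inclusions. All coherence diagrams therefore commute for the same
reason, and none has to be examined separately.

In the opposite direction, \cite{MT} establishes the universal property
of kernels twice, by one diagram chase for lax algebras and another for
supercoherent structures. Here both are replaced by
Lemma~\ref{lem:recognition}. The naturality square in its proof occurs
already in the proof of \cite[Theorem~26]{MT}, where it supplies a
hypothesis for the second chase. Our observation is that this square
gives the universal property directly, and in both settings.

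Two short steps are condensed from~\cite{MT} and are not new. They are
the construction of a lax algebra from kernels
\cite[Theorems~4 and~8]{MT}, and the identification of the top
degeneracies \cite[Lemma~27]{MT}, which we need only in the two lowest
degrees. We prove both in full.

\vskip .5em
\noindent{\bf Categorical context.}
It is folklore that the kernel functor is right adjoint to
$c\mapsto(c\to0)$, see~\cite{nLab}. The relevance of this adjunction to
lax algebras is pointed out in \cite[Remarks~5 and~10]{MT}; for the
general theory see~\cite{Stepan}. Lemma~\ref{lem:recognition} is modelled
on Kock's argument~\cite{Kock} that, for certain $2$-monads, algebra
structures are adjoint to units.

Our formula for $\sigma^*$ is dual to the passage to quotients in
Waldhausen's $S_\bullet$-construction~\cite{Waldhausen}. Top faces given
by fibers appear in the work of Garner, Kock and Weber on operadic
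categories~\cite{GKW}, and Batanin, Kock and Weber~\cite{BKW} study
pseudo-simplicial objects that are weak only in the top faces.
Supercoherence is due to Jardine~\cite{Jardine}.

\vskip .5em
\noindent{\bf Plan of the paper.}
Section~\ref{sec:arrows} fixes notation and proves the lemma that
recognizes kernels. Section~\ref{sec:lax} treats lax algebras.
Section~\ref{sec:chains} constructs the operators $\sigma^*$, and
Section~\ref{sec:simp} deduces the characterization by d\'ecalage.

\vskip .5em
\noindent{\bf Conventions.}
Throughout, $\C$ is a pointed category, that is, a category with a chosen
zero object $0$. We write $!_a\colon a\to0$ and $!^a\colon 0\to a$ for
the unique morphisms. The symbol $\circ$ stands for composition of
morphisms and for vertical composition of transformations. Composition of
functors and whiskering are written by juxtaposition or with a dot. As
in~\cite{MT}, we work in a large enough universe and use the axiom of
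choice.

\section{Arrows and kernels}
\label{sec:arrows}

Let $[n]$ be the ordered set $\{0<\cdots<n\}$, and let
$\Ar\colon\Cat\to\Cat$ be the $2$-functor that sends a category to the
category of functors from $[1]$ into it. An object of $\Ar\C$ is a
morphism $f\colon a\to b$ of $\C$. A morphism $S=(h_0,h_1)\colon f\to g$
is a pair with $g\circ h_0=h_1\circ f$. Such a square is also an object
of $\Ar^2\C$.

The $2$-functor $\Ar$ is a $2$-comonad, with counit $\ee$ and
comultiplication $\delta$, and $\C$ is a coalgebra with structure
$\beta\colon\C\to\Ar\C$. Here
\[
\ee f=a,\qquad \delta f=(f,\id_b)\colon f\to\id_b,\qquad
\beta a={!_a},\qquad \beta f=(f,\id_0)\colon {!_a}\to{!_b}.
\]
Without subscripts, $\ee$ and $\delta$ denote the components at $\C$.
Thus $\Ar\ee$ sends the square $S$ to $h_0$, while $\ee_{\Ar\C}$ sends it
to $f$.

When $\C$ has kernels, we choose a kernel $\kappa_f\colon Kf\to a$ of
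each $f\colon a\to b$, subject to the normalization
\begin{equation}
\label{eq:norm}
\kappa_{!_a}=\id_a\quad\text{and}\quad \kappa_{\id_a}={!^a}.
\end{equation}
The two prescriptions overlap only at $\id_0$, where they agree. The
equation $\kappa_g\circ KS=h_0\circ\kappa_f$ makes $K\colon\Ar\C\to\C$ a
functor and $\kappa\colon K\Rightarrow\ee$ a natural transformation with
monic components. By~\eqref{eq:norm}, $K\beta=\id_\C$ and $K(\id_a)=0$.

The next lemma goes the other way. It does not assume that $\C$ has
kernels.

\begin{lemma}
\label{lem:recognition}
Let $K\colon\Ar\C\to\C$ be a functor with $K\beta=\id_\C$. Suppose that
there are a category $\Y$, functors $s,t\colon\Ar\C\to\Y$ and
$p,q\colon\Y\to\Ar\C$, and natural transformations
$\omega\colon s\Rightarrow t$ and $\alpha\colon Kp\Rightarrow Kq$, such
that
\[
ps=\beta K,\qquad pt=\id,\qquad
\omega\beta=\id,\qquad q\omega=\id,\qquad \alpha s=\id.
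\]
Then every morphism $f$ of\/ $\C$ has a kernel, with domain $Kf$.
\end{lemma}

\begin{proof}
Put $\theta:=p\omega\colon\beta K\Rightarrow\id$, and fix
$f\colon a\to b$. Naturality of $\alpha$ at $\omega_f$ gives
\[
\alpha_{tf}\circ K\theta_f=Kq\omega_f\circ\alpha_{sf}=\id,
\]
so $K\theta_f$ is monic. We claim that each $u\colon\beta c\to f$ equals
$\theta_f\circ\beta h$ for exactly one $h\colon c\to Kf$. Since
$\theta\beta=\id$, naturality of $\theta$ gives
$u=u\circ\theta_{\beta c}=\theta_f\circ\beta Ku$, so $h=Ku$ is a
solution. Every solution satisfies $Ku=K\theta_f\circ h$, so there is
only one.

The morphisms $\beta c\to f$ are precisely the pairs $(g,!^b)$ with
$f\circ g=0$, and $\theta_f\circ\beta h=(\ee\theta_f\circ h,!^b)$. The
claim therefore says that $\ee\theta_f\colon Kf\to a$ is a kernel of $f$.
\end{proof}

\section{Kernels as lax algebras}
\label{sec:lax}

The forgetful-cofree adjunction generates a $2$-monad $\oA$ on
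$\Ar$-coalgebras. Its multiplication is $\Ar\ee$, and its unit at a
coalgebra is the structure map of that coalgebra. For the coalgebra
$(\C,\beta)$, Definition~2 of~\cite{MT} takes the following form.

\begin{definition}
\label{def:lax}
A {\em normalized lax $\oA$-algebra structure\/} on $\C$ consists of a
functor $K\colon\Ar\C\to\C$ and a natural transformation
$\phi\colon K\cdot\Ar K\Rightarrow K\cdot\Ar\ee$ which are a $1$-cell and
a $2$-cell of coalgebras,
\begin{subequations}
\begin{equation}
\label{eq:coalg}
\Ar K\cdot\delta=\beta K,\qquad \Ar\phi\cdot\delta_{\Ar\C}=\beta\phi,
\end{equation}
and which obey the unit and associativity laws
\begin{gather}
\label{eq:unit}
K\beta=\id,\qquad \phi\cdot\Ar\beta=\id,\qquad \phi\cdot\delta=\id,
\\
\label{eq:assoc}
(\phi\cdot\Ar^2\ee)\circ(K\cdot\Ar\phi)
=(\phi\cdot\Ar\ee_{\Ar\C})\circ(\phi\cdot\Ar^2K).
\end{gather}
\end{subequations}
\end{definition}

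\begin{theorem}
\label{thm:lax}
Normalized lax $\oA$-algebra structures on a pointed category $\C$ exist
precisely when $\C$ has kernels.
\end{theorem}

\begin{proof}
Given such a structure $(K,\phi)$, we apply Lemma~\ref{lem:recognition}
with
\[
\Y=\Ar^2\C,\quad s=\delta,\quad t=\Ar\beta,\quad
p=\Ar K,\quad q=\Ar\ee,\quad \alpha=\phi.
\]
For $f\colon a\to b$, let $\omega_f$ be the morphism of squares
\[
\vcenter{\xymatrix{a\ar[r]^f\ar[d]_f&b\ar[d]^{\id}\\ b\ar[r]^{\id}&b}}
\qquad\longrightarrow\qquad
\vcenter{\xymatrix{a\ar[r]^f\ar[d]&b\ar[d]\\ 0\ar[r]&0}}
\]
that is the identity on the top row. Since $0$ is terminal, this defines
a natural transformation $\omega\colon s\Rightarrow t$, and $\omega_f$ is
the identity when $b=0$. Thus $q\omega=\id$ and $\omega\beta=\id$. The
other hypotheses, including $pt=\Ar(K\beta)=\id$, come
from~\eqref{eq:coalg} and~\eqref{eq:unit}. So $\C$ has kernels.

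\begin{center}
* * * * *
\end{center}

Now let $\C$ have kernels, with $K$ and $\kappa$ as in
Section~\ref{sec:arrows}, and put $\phi:=K\cdot\Ar\kappa$. For
$S=(h_0,h_1)\colon f\to g$, the component $\phi_S$ is the value of $K$ on
$(\kappa_f,\kappa_g)\colon KS\to h_0$. Hence
\begin{equation}
\label{eq:phi}
\kappa_{h_0}\circ\phi_S=\kappa_f\circ\kappa_{KS},
\end{equation}
that is,
$(\kappa\cdot\Ar\ee)\circ\phi
=(\kappa\cdot\ee_{\Ar\C})\circ(\kappa\cdot\Ar K)$.
Applying $K\cdot\Ar(-)$ to this equality gives~\eqref{eq:assoc}.

We know that $K\beta=\id$. Let $k\colon a\to b$ be a morphism of $\C$.
For $S=\beta k$ and $S=\delta k$ we have $h_0=k$, and the right side
of~\eqref{eq:phi} is $\kappa_{!_a}\circ\kappa_k$ and
$\kappa_k\circ\kappa_{!_{Kk}}$, respectively. Both equal the monomorphism
$\kappa_k$, so $\phi_S=\id$ in both cases. This proves~\eqref{eq:unit}.

The first equation in~\eqref{eq:coalg} holds because $K(\id_b)=0$ is
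terminal. It follows that $K\cdot\Ar K$ and $K\cdot\Ar\ee$ are coalgebra
morphisms, so both sides of the second equation are transformations
$\beta K\cdot\Ar K\Rightarrow\beta K\cdot\Ar\ee$. Each has the component
$(\phi_S,\id_0)$ at $S$.
\end{proof}

\section{Chains of kernels}
\label{sec:chains}

In this section $\C$ has kernels, normalized as in~\eqref{eq:norm}. Let
$\NN_n(\C)$ be the category of functors $a\colon[n]\to\C$, viewed as
chains $a_0\to\cdots\to a_n$, and let $X_n$ be its full subcategory of
chains with $a_n=0$. For a monotone map $\sigma\colon[m]\to[n]$ and
$a\in X_n$, put
\begin{equation}
\label{eq:formula}
(\sigma^*a)_i:=K\big(a_{\sigma(i)}\longrightarrow a_{\sigma(m)}\big),
\qquad i\in[m].
\end{equation}
This is functorial in $i$ and in $a$, and equals $0$ for $i=m$. So it
defines a functor $\sigma^*\colon X_n\to X_m$. The kernel inclusions form
a morphism $\iota_\sigma(a)\colon\sigma^*a\to a\sigma$ of $\NN_m(\C)$,
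termwise monic and natural in $a$. We say that $\sigma$ {\em preserves
the top\/} if $\sigma(m)=n$. In that case~\eqref{eq:norm} shows that
$\sigma^*$ is precomposition with $\sigma$ and that $\iota_\sigma=\id$.

A {\em word\/} is a formal composite $w=\sigma_k^*\cdots\sigma_1^*$, with
$k\geq0$. It determines a functor, also denoted by $w$, and a monotone
map $\bar w:=\sigma_1\cdots\sigma_k$. Composing the successive inclusions
gives a morphism $\iota_w(a)\colon wa\to a\bar w$, again termwise monic
and natural in $a$. It is the identity for the empty word, and for a
concatenation it is
\begin{equation}
\label{eq:iota}
\iota_{vw}(a)\colon\quad
vwa\xrightarrow{\ \iota_v(wa)\ }(wa)\bar v
\xrightarrow{\ \iota_w(a)\bar v\ }a\bar w\bar v.
\end{equation}
For words $w,w'$ with the same monotone map, call a natural
transformation $\gamma\colon w\Rightarrow w'$ {\em canonical\/} if
$\iota_{w'}\circ\gamma=\iota_w$.

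\begin{lemma}
\label{lem:canonical}
There is at most one canonical transformation from a given word to
another. Canonical transformations are closed under vertical composition,
under whiskering by words, and under inverses when these exist.
\end{lemma}

\begin{proof}
Uniqueness holds because $\iota_{w'}$ is termwise monic. Closure under
composition and inverses is clear. Let $\gamma\colon w\Rightarrow w'$ be
canonical. By~\eqref{eq:iota} and, in the second line, the naturality of
$\iota_v$,
\begin{align*}
\iota_{w'u}(a)\circ\gamma_{ua}
&=\iota_u(a)\bar w\circ\iota_{w'}(ua)\circ\gamma_{ua}=\iota_{wu}(a),
\\
\iota_{vw'}(a)\circ v(\gamma_a)
&=\iota_{w'}(a)\bar v\circ\gamma_a\bar v\circ\iota_v(wa)=\iota_{vw}(a).
\end{align*}
So $\gamma u$ and $v\gamma$ are canonical.
\end{proof}

\begin{lemma}
\label{lem:composite}
For monotone maps $\tau\colon[l]\to[m]$ and $\sigma\colon[m]\to[n]$ there
is a canonical isomorphism $\tau^*\sigma^*\Rightarrow(\sigma\tau)^*$. If
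$\sigma$ or $\tau$ preserves the top, then the two functors are equal and
this isomorphism is the identity.
\end{lemma}

\begin{proof}
Fix $a\in X_n$ and $i\in[l]$. Consider the commutative diagram
\[
\xymatrix@C=3.5em{
Kg'\ar[r]^-{\kappa_{g'}}
&K(f\circ g)\ar[r]^-{g'}\ar[d]_{\kappa_{f\circ g}}
&Kf\ar[d]^{\kappa_f}
\\
&a_{\sigma\tau(i)}\ar[r]^g&a_{\sigma\tau(l)}\ar[r]^f&a_{\sigma(m)}
}
\]
whose bottom row comes from $a$, and in which $g'=K(g,\id)$. The $i$th
term of $\tau^*\sigma^*a$ is $Kg'$, with inclusion
$j:=\kappa_{f\circ g}\circ\kappa_{g'}$. The $i$th term of
$(\sigma\tau)^*a$ is $Kg$, with inclusion $\kappa_g$.

Since $\kappa_f$ is monic, a morphism $u$ factors through the
monomorphism $j$ exactly when $f\circ g\circ u=0$ and $g\circ u=0$, that
is, when $g\circ u=0$. So $j$ is a kernel of $g$, and
$j=\kappa_g\circ\gamma_{a,i}$ for a unique isomorphism $\gamma_{a,i}$.
These isomorphisms are natural in $i$ and $a$, because $j$ and $\kappa_g$
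are natural and $\kappa_g$ is monic.

If $\sigma$ preserves the top, then $a_{\sigma(m)}=0$, so $\kappa_f$ and
$\kappa_{f\circ g}$ are identities and $g'=g$. If $\tau$ preserves the
top, then $f=\id$, so $Kf=0$ and $\kappa_{g'}=\id$. In either case
$j=\kappa_g$, and every $\gamma_{a,i}$ is an identity.
\end{proof}

\section{Kernels and d\'ecalage}
\label{sec:simp}

The categories $\NN_n(\C)$ form the {\em nerve\/} $\NN_\bullet(\C)$, a
simplicial object in $\Cat$ in which $d_i$ omits, and $s_i$ repeats, the
$i$th term of a chain. We recall Definition~19 of~\cite{MT}, with the
coherence conditions written out as in
\cite[Section~1, (iv), (vii), (x)]{MT3}.

\begin{definition}
\label{def:super}
An {\em almost strict supercoherent structure\/} is a sequence of
categories $X_n$, $n\geq0$, with $X_0$ terminal, equipped with face
functors $d_i\colon X_n\to X_{n-1}$ (for $n\geq1$) and degeneracy
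functors $s_i\colon X_n\to X_{n+1}$, $0\leq i\leq n$. These satisfy all
the simplicial identities other than $d_{n-1}d_n=d_{n-1}d_{n-1}$ on
$X_n$. In its place there is a natural transformation
\[
\alpha_n\colon d_{n-1}d_n\Longrightarrow d_{n-1}d_{n-1}
\colon X_n\longrightarrow X_{n-2},\qquad n\geq2,
\]
subject to Jardine's coherence conditions, which here read
\begin{subequations}
\label{eq:coh}
\begin{gather}
\label{eq:cohunit}
\alpha_ns_{n-2}=\id_{d_{n-1}}=\alpha_ns_{n-1},
\\
d_i\alpha_n=\alpha_{n-1}d_i,\qquad \alpha_ns_i=s_i\alpha_{n-1}
\qquad(0\leq i\leq n-3),
\\
\alpha_{n-1}d_{n-2}\circ\alpha_{n-1}d_n
=\alpha_{n-1}d_{n-1}\circ d_{n-2}\alpha_n\qquad(n\geq3).
\end{gather}
\end{subequations}
In these equations, sources and targets are matched by means of the
strict simplicial identities. The {\em d\'ecalage\/} $\dec(X)_\bullet$ is
the simplicial object with $\dec(X)_n=X_{n+1}$ and with the operators
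$d_i,s_i$, $0\leq i\leq n$.
\end{definition}

\begin{theorem}
\label{thm:simp}
For a pointed category $\C$, the existence of kernels is equivalent to
the existence of an almost strict supercoherent structure $X_\bullet$
with $\dec(X)_\bullet\cong\NN_\bullet(\C)$. The transformations
$\alpha_n$ can then be taken to be invertible.
\end{theorem}

\begin{proof}
Let $\C$ have kernels. Take the categories $X_n$ of
Section~\ref{sec:chains}, and define $d_i$ and $s_i$ by
applying~\eqref{eq:formula} to the standard cofaces and codegeneracies.
All of these maps preserve the top, except for the cofaces that give the
last faces $d_n\colon X_n\to X_{n-1}$.

The two sides of a simplicial identity are words of length two or zero
with the same monotone map $\rho$. Each is canonically isomorphic to
$\rho^*$, by Lemma~\ref{lem:composite} or, for the empty word, because
$\iota_{\id}=\id$. This isomorphism is the identity unless the word
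consists of two last faces. Hence every simplicial identity required in
Definition~\ref{def:super} holds, and the identity transformation between
its two sides is canonical. For the remaining one we get a canonical
isomorphism $\alpha_n$.

Each side of a coherence condition is a composite of whiskered
$\alpha_n$'s and whiskered strict simplicial identities, and the two
sides run between the same two words. By Lemma~\ref{lem:canonical}, both
are canonical, so they are equal.

The category $X_0$ is terminal. Since $0$ is a terminal object, deleting
the last term of a chain is an isomorphism $X_{n+1}\cong\NN_n(\C)$. It
commutes with $d_i$ and $s_i$ for $i\leq n$, because these operators act
by precomposition. Thus $\dec(X)_\bullet\cong\NN_\bullet(\C)$.

\begin{center}
* * * * *
\end{center}

For the converse, use the given isomorphism to identify $X_{n+1}$ with
$\NN_n(\C)$. Let $U\in X_1=\C$ be the value of $s_0$ on the object of
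$X_0$. The identities $d_1s_1=\id$ and $d_0s_1=s_0d_0$ on $X_1$ say that
$s_1\colon\C\to\Ar\C$ is a natural transformation $e_a\colon a\to U$ from
$\id_\C$ to the constant functor at $U$. The identity $s_1s_0=s_0s_0$ on
$X_0$ gives $e_U=\id_U$. Every $g\colon a\to U$ then satisfies
$g=e_U\circ g=e_a$. So $U$ is terminal, and hence a zero object. Zero
morphisms and kernels do not depend on the choice of a zero object, so we
may assume that $U=0$. Then $s_1=\beta$ on $X_1$.

On $X_2=\Ar\C$, the functor $s_1$ belongs to the nerve, while $s_2$ is
determined, on objects and on morphisms, by $d_2s_2=\id$ and
$d_0s_2=s_1d_0$. Explicitly,
\[
s_1f=\big(a\xrightarrow{f}b\xrightarrow{\id}b\big),\qquad
s_2f=\big(a\xrightarrow{f}b\longrightarrow0\big).
\]
So $\omega_f:=(\id_a,\id_b,!_b)$ defines a natural transformation
$\omega\colon s_1\Rightarrow s_2$ with $d_2\omega=\id$ and
$\omega\beta=\id$. Apply Lemma~\ref{lem:recognition} to
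$K=d_2\colon X_2\to X_1$, with
\[
\Y=X_3,\quad s=s_1,\quad t=s_2,\quad p=d_3,\quad q=d_2,\quad
\alpha=\alpha_3.
\]
The hypotheses $K\beta=\id$, $ps=\beta K$ and $pt=\id$ are the simplicial
identities $d_2s_1=\id$, $d_3s_1=s_1d_2$ and $d_3s_2=\id$. The hypothesis
$\alpha s=\id$ is the first equality in~\eqref{eq:cohunit} for $n=3$.
So $\C$ has kernels.
\end{proof}

\noindent{\bf Conclusion.}
The proofs give somewhat more than was stated. To recover kernels we used
a single condition on the constraint, namely $\phi\cdot\delta=\id$ in
Theorem~\ref{thm:lax} and $\alpha_3s_1=\id$ in Theorem~\ref{thm:simp}.
In the other direction, Lemma~\ref{lem:canonical} makes every diagram of
words and whiskered structure transformations commute, and not only those
in~\eqref{eq:coh}. Theorem~\ref{thm:simp} therefore holds for any set of
such coherence conditions that contains $\alpha_3s_1=\id$. It holds
whether the $\alpha_n$ are allowed to be arbitrary, as in~\cite{MT}, or
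are required to be invertible, as in~\cite{Jardine,MT3}.

\begin{thebibliography}{10}

\bibitem{BKW}
M.~Batanin, J.~Kock and M.~Weber.
\newblock Operadic categories as (pseudo)-simplicial groupoids.
\newblock Preprint arXiv:2606.15671, 2026.

\bibitem{GKW}
R.~Garner, J.~Kock and M.~Weber.
\newblock Operadic categories and d\'ecalage.
\newblock {\em Adv. Math.}, 377:107440, 2021.

\bibitem{Jardine}
J.~F.~Jardine.
\newblock Supercoherence.
\newblock {\em J. Pure Appl. Algebra}, 75:103--194, 1991.

\bibitem{Kock}
A.~Kock.
\newblock Monads for which structures are adjoint to units.
\newblock {\em J. Pure Appl. Algebra}, 104:41--59, 1995.

\bibitem{MT}
M.~Markl and D.~Trnka.
\newblock Kernels, lax algebras, d\'ecalage, and supercoherence.
\newblock Preprint arXiv:2601.20322, 2026.

\bibitem{MT2}
M.~Markl and D.~Trnka.
\newblock Lax distributivity and a characterization of abelian categories.
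\newblock Preprint arXiv:2607.25740, 2026.

\bibitem{MT3}
M.~Markl and D.~Trnka.
\newblock Abelian categories and double d\'ecalage.
\newblock Preprint arXiv:2611.10805, 2026.

\bibitem{nLab}
The $n$Lab.
\newblock Adjoint string.
\newblock \url{https://ncatlab.org/nlab/show/adjoint+string}.

\bibitem{Stepan}
M.~\v{S}t\v{e}p\'an.
\newblock Lax structures in $2$-category theory.
\newblock arXiv:2504.04467, 2025.

\bibitem{Waldhausen}
F.~Waldhausen.
\newblock Algebraic $K$-theory of spaces.
\newblock In {\em Algebraic and Geometric Topology}, Lecture Notes in
Math.~1126, pages 318--419. Springer, 1985.

\end{thebibliography}

\end{document}
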